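\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\ImQ}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{Delaunay ends and the classification of CMC multibubbletons}
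\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all ends of CMC surfaces which are asymptotic to a finite
cover of a Delaunay surface. They are parametrised explicitly by
convergent power series with one coefficient for each resonance point.
The polynomials give the multibubbletons, and these are the only CMC
cylinders with two Delaunay ends. As a consequence we obtain the exact
maximal number of same-lobed bubbles on such a cylinder.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we classify the ends of constant mean curvature (CMC)
surfaces in $\R^3$ which are asymptotic to a Delaunay surface, and the
CMC cylinders with two such ends. Korevaar, Kusner and Solomon
\cite{KKS} proved that each end of a properly embedded CMC surface of
finite topology is asymptotic to an unduloid or a round cylinder, and
that a properly embedded CMC annulus is a Delaunay surface. We do not
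assume embeddedness: the limit of an end may be a nodoid, and it may be
covered $m$ times.

Among immersed surfaces there are further cylinders. A CMC surface has
an associated family of flat connections $d_\lambda$, and a
$d_\mu$-parallel line bundle gives a \emph{Darboux transform} or,
equivalently, a \emph{simple factor dressing} \cite{CLP,BDLQ} (see
Section~\ref{sec:background}). For a Delaunay surface all these
transforms close up if $\mu$ is a \emph{resonance point}. The non-trivial
ones are the \emph{bubbletons}, found by Sterling and Wente \cite{SW} for
the round cylinder and by Kobayashi \cite{Ko1} in general. Iterating the
construction gives \emph{multibubbletons}; over the round cylinder,
\cite{SW} treats these both in finite and in infinite type. Adding bubbles
preserves Delaunay ends \cite{Ko2,KRS}, and Kilian, Rossman and Schmitt
\cite{KRS} also obtain Delaunay ends from perturbed Delaunay potentials.

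Our starting point is the work of Cho, Leschke and Ogata \cite{CLO}, who
determined the resonance points of all covers of a Delaunay surface. These
are indexed by certain fractions $t=n/d$, where $n$ is the number of lobes
of the bubble and $d$ the degree of the cover on which it closes. Their
final result \cite[Theorem 5.1]{CLO} is the existence of multibubbletons
with $l$ bubbles of $n$ lobes each, for all $l\le\varphi(n)$. Here
$\varphi(n)$ counts the resonance points with $d<n$; those with $d>n$ are
set aside, as their bubbles do not appear to be localised. On a single
cover it is known that using one resonance point twice does not give two
bubbles \cite{Ki,CLO1}. These statements concern particular constructions.
They leave open whether $\varphi(n)$ is optimal, and whether there are
other CMC cylinders with Delaunay ends.

We first show that the bubbles of a surface can be read off from its
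monodromy (Section~\ref{sec:bubbles}). We then prove that \emph{every}
Delaunay end consists of bubbles on a Delaunay surface, in general
infinitely many (Section~\ref{sec:ends}). More precisely, fix the limit
$f_0$ and use the conformal coordinate $z=x+iy$ in which the Hopf
differential is that of $f_0$. To a series $\sum c_te^{tz}$, with one
complex coefficient for each resonance point, we assign an explicit CMC
surface $f_c$. This is a bijection between the series which converge for
$x<x_*$ and the ends which are defined for $x<x_*$
(Theorem~\ref{thm:ends}). No rate of convergence of the end is assumed;
exponential convergence follows. Truncating the series exhibits each
Delaunay end as a limit of multibubbletons.

The finite series correspond exactly to the surfaces with a second
Delaunay end (Section~\ref{sec:cylinders}). Thus every CMC cylinder with
two Delaunay ends is a multibubbleton in which no resonance point is used
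twice, and its two ends have the same necksize, multiplicity and axis
(Theorem~\ref{thm:cylinders}). This extends the two-ended case of
\cite{KKS} to immersed cylinders with Delaunay ends.

Finally, we determine the maximal number of $n$-lobed bubbles for every
necksize and every cover (Section~\ref{sec:same},
Theorem~\ref{thm:same}). The bound $\varphi(n)$ is optimal for the round
cylinder, and on a single cover no construction yields two bubbles with
the same number of lobes. The bubbles with $d>n$ turn out to be
exponentially localised like the others. Counting them, every other
Delaunay surface carries arbitrarily many well separated $n$-lobed
bubbles.

Several of our tools have a history. Hauswirth, Kilian and Schmidt
\cite{HKS} show that bounded solutions of the sinh-Gordon equation on a
cylinder have finite type, and they remove double points of the spectral
curve by simple factors. Finite type is characterised through the
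monodromy in \cite{KS}, and a spectral theory beyond finite type is
developed in \cite{Kl}. Section~\ref{sec:bubbles} is a self-contained
version of these ideas for the Delaunay spectral curve. The linear system
of Section~\ref{sec:ends} is a discrete Riemann--Hilbert problem, which
we solve by the usual vanishing argument of inverse scattering, compare
\cite{Zh}; for infinite superpositions of KdV solitons see \cite{GKZ}.

\section{Background}\label{sec:background}

We collect the facts on CMC surfaces which we need, following
\cite{CLP,BDLQ,CLO} but in matrix notation. A CMC surface is a conformal
immersion $f$ with mean curvature $H=1$ and Gauss map
$N=f_x\times f_y/|f_x|^2$. A dot denotes $\partial/\partial\lambda$. For
a $2\times2$ matrix $X$ we write $X^\circ$, $X^*$ and $\adj X$ for its
trace-free part, adjoint and adjugate. The constants $C,\delta>0$ may
change from line to line.

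\subsection{The associated family}

We regard $\H=\C+j\C$ as $\C^2$, with complex scalars acting from the
right. Left multiplication then identifies $\R^3=\ImQ\H$ with $\su$. The
associated family of $f$ is
\begin{equation}\label{eq:family}
 d_\lambda=d+A_\lambda,\qquad
 A_\lambda=-\tfrac i2(\lambda-1)f_z\,dz
           +\tfrac i2(\lambda^{-1}-1)f_{\bar z}\,d\bar z,
 \qquad\lambda\in\C_* .
\end{equation}
For any $\su$-valued map $f$, this family is flat if and only if
$\Delta f=2f_x\times f_y$, and $f$ is a conformal immersion if and only if
$f_z$ is nilpotent and non-zero. The reality condition
$A_{1/\bar\lambda}^*=-A_\lambda$ says that $\alpha\mapsto\alpha j$ takes
$d_\lambda$-parallel sections to $d_{1/\bar\lambda}$-parallel sections.
The Hopf differential $Q\,dz^2$, $Q=\langle f_{zz},N\rangle$, is
holomorphic and is determined by
\begin{equation}\label{eq:hopf}
 [f_{zz},f_z]=2iQf_z .
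\end{equation}

For $v,v'\in\C^2$ put $v\wedge v'=\det(v,v')$ and
$v^\flat=v\wedge\cdot\,$. Every nilpotent matrix has the form $vv^\flat$
with $v$ unique up to sign. Moreover $|vv^\flat|=|v|^2$ and
$(vv^\flat)^*=-(vj)(vj)^\flat$.

Suppose that $Q=-w/2$ is a non-zero real constant, and write
$|f_x|=q=e^u$. The principal curvatures are $1\mp wq^{-2}$ and the Gauss
equation is
\begin{equation}\label{eq:gauss}
 \Delta u=w^2e^{-2u}-e^{2u}.
\end{equation}
Let $F$ be the $\mathrm{SU}(2)$-valued frame, unique up to sign, with
$F^{-1}f_zF=\left(\begin{smallmatrix}0&-q\\0&0\end{smallmatrix}\right)$.
Then $\alpha=F\psi$ is $d_\lambda$-parallel if and only if
\begin{equation}\label{eq:lax}
 \psi_z=-\frac12\begin{pmatrix}u_z&i\lambda q\\-iw/q&-u_z\end{pmatrix}\psi,
 \qquad
 \psi_{\bar z}=\frac12\begin{pmatrix}u_{\bar z}&iw/q\\
               -iq/\lambda&-u_{\bar z}\end{pmatrix}\psi .
\end{equation}

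\subsection{Dressing and Darboux transforms}

The following form of dressing is standard, see \cite{Uh,BDLQ}.

\begin{lemma}\label{lem:dress}
Let $f$ be a CMC surface. Let $G(z,\lambda)$ be smooth in $z$, rational in
$\lambda$, and holomorphic and invertible at $\lambda=0,\infty$. Assume
that $G(1)=1$, that $G(\lambda)G(1/\bar\lambda)^*=1$, and that $\det G$ is
independent of $z$. If $G\cdot d_\lambda=G\circ d_\lambda\circ G^{-1}$ has
no pole in $\C_*$, then it is the associated family of the CMC surface
\[
 \hat f=f-2i\,\dot G(1)^\circ .
\]
Moreover, $\hat f_z=G(\infty)f_zG(\infty)^{-1}$ and $\hat Q=Q$.
\end{lemma}

\begin{proof}
The $dz$-part of $GA_\lambda G^{-1}-dG\,G^{-1}$ is holomorphic on $\C$,
has a simple pole at $\infty$ and vanishes at $1$. The same holds for the
$d\bar z$-part in the variable $\lambda^{-1}$. So the new family has the
form \eqref{eq:family}, with $df$ replaced by another $1$-form. Since
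$\dot A_1=-\frac i2df$, differentiation at $\lambda=1$ shows that this
form is $d\hat f$; it is $\su$-valued as $G$ is unitary on $S^1$.
Expanding $G=g(1+G_1/\lambda+\dots)$ at $\infty$ gives
\[
 \hat f_z=gf_zg^{-1},\qquad g^{-1}g_z=-\tfrac i2[G_1,f_z].
\]
By the first equation $\hat f$ is a conformal immersion, and it is CMC by
flatness. By the second, $g^{-1}\hat f_{zz}g-f_{zz}=if_zG_1f_z$ is a
multiple of $f_z$. Hence $\hat Q=Q$ by \eqref{eq:hopf}.
\end{proof}

Let $\mu\in\R\setminus\{0,\pm1\}$, let $L$ be a $d_\mu$-parallel line
bundle, and consider the simple factor
\[
 S=\gamma\,\pi_L+\pi_{L^\perp},\qquad
 \gamma=\frac{\lambda-\mu}{1-\mu\lambda}.
\]
Gauging by $S$ divides the component $L\to L^\perp$ of $d_\lambda$ by
$\gamma$ and multiplies the component $L^\perp\to L$ by $\gamma$. The
former vanishes at $\mu$, and by reality the latter vanishes at $1/\mu$.
Thus Lemma~\ref{lem:dress} applies and gives the \emph{transform of $f$
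by $L$},
\begin{equation}\label{eq:transform}
 \hat f=f+\frac{\mu+1}{\mu-1}\,i(\pi_L-\pi_{L^\perp}).
\end{equation}
The bundle $L^\perp$ is $\hat d_\mu$-parallel, and the transform of
$\hat f$ by $L^\perp$ is $f$.

\begin{rem}
The CMC Darboux transforms of $f$ used in \cite{CLO} are exactly the
transforms \eqref{eq:transform} of the parallel CMC surface $f+N$, see
\cite{BDLQ}. Both relations are symmetric, so they commute with passing
to the parallel surface. The parallel surface of a Delaunay surface is a
Delaunay surface of the same necksize. Therefore, starting from Delaunay
surfaces, iteration of either transformation gives the same class of
surfaces.
\end{rem}

\subsection{Delaunay surfaces and resonance points}

Fix a necksize $r\le\frac12$, $r\ne0$, and an integer $m\ge1$. Put
\[
 w=r(1-r),\qquad Z(x_*)=\{x+iy\mid x<x_*\}/2\pi im\Z
 \quad(-\infty<x_*\le\infty).
\]
In quaternions, the $m$-fold covered Delaunay surface
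$f_0\colon Z(\infty)\to\R^3$ is $f_0=ip(x)+jq(x)e^{-iy}$, where
$q=(1-r)\dn\bigl((1-r)x,\,1-r^2/(1-r)^2\bigr)$ and $p'=q^2+w$. It is a
round cylinder for $r=\frac12$, an unduloid for $0<r<\frac12$ and a nodoid
for $r<0$. It satisfies
\begin{equation}\label{eq:delaunay}
 Q=-\tfrac w2,\qquad u_y=0,\qquad u_x^2+q^2+w^2q^{-2}=1-2w .
\end{equation}
By Bonnet's theorem, \eqref{eq:delaunay} characterises $f_0$ up to rigid
motions and translations of $z$. We denote by $\ell$ the least period of
$q$ (any positive number if $r=\frac12$); then $df_0$ has period $\ell$.

For $f_0$, the system \eqref{eq:lax} gives $\psi_y=Y\psi$ with $Y$
trace-free and independent of $y$, and $\det Y=t^2/4$, where
\[
 t^2=1+w(\lambda+\lambda^{-1}-2).
\]
The frame $F$ changes by $(-1)^m$ around the cylinder. Hence the monodromy
of $d_\lambda$ is $(-1)^m\exp(2\pi mFYF^{-1})$, with trace
$2(-1)^m\cos(\pi mt)$.

The unit circle corresponds to $t\in I_r$, the closed interval with
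endpoints $1$ and $1-2r$. Let
\[
 \cR=\{t\in\tfrac1m\Z\mid t>0,\ t\notin I_r\}.
\]
Each $t\in\cR$ is attained at two real points $\mu_t$ and $1/\mu_t$,
where $|\mu_t|>1$. These are the resonance points of
\cite[Theorem 4.1]{CLO}, and we put $P=\{\mu_t^{\pm1}\mid t\in\cR\}$.
Whenever $\mu\in P$ is given, $t=t(\mu)$ is the corresponding element of
$\cR$. Note that $w\mu_t=t^2+O(1)$. We also use the union $\cC$ of the
circles
\[
 |w|\,|\lambda|^{\pm1}=(k+\tfrac12)^2/m^2,\qquad k\in\Z,\ k\ge k_0,
\]
with $k_0$ so large that $\cC$ misses $P$.

For $\mu\in P$ the eigenvalues $\pm it/2$ of $Y$ are distinct. So there is
a basis of solutions of \eqref{eq:lax} of the form
$e^{\pm ity/2}\psi^\pm(x)$, and
$\psi^\pm(x+\ell)=\Lambda^{\pm1}\psi^\pm(x)$ for some $\Lambda\in\C_*$.
The next lemma is the reason why all bubbles are localised; for related
growth estimates see \cite[Section 1]{KRS}.

\begin{lemma}\label{lem:hyperbolic}
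For every $\mu\in P$ we have $|\Lambda|\neq1$.
\end{lemma}

\begin{proof}
Otherwise $(\psi_1,\psi_2)=e^{ity/2}\psi^+(x)$ is bounded. By
\eqref{eq:lax} neither of the analytic functions $\psi_1,\psi_2$ vanishes
identically, and
\[
 (\psi_1\psi_2)_z=\tfrac i2(wq^{-1}\psi_1^2-\mu q\psi_2^2),\quad
 (q^{-1}\psi_1^2)_{\bar z}=iwq^{-2}\psi_1\psi_2,\quad
 (q\psi_2^2)_{\bar z}=-i\mu^{-1}q^2\psi_1\psi_2 .
\]
Thus $\psi_1\psi_2=e^{ity}h(x)$ lies in the kernel of
$\Delta+2(q^2+w^2q^{-2})$. With $\omega=u-\frac12\log|w|$, this means that
$h\ne0$ is a bounded eigenfunction of the Hill operator
$-\partial_x^2-4|w|\cosh2\omega$ with eigenvalue $-t^2$.

For $r=\frac12$ the operator is $-\partial_x^2-1$, and $t>1$ gives a
contradiction. For $r<\frac12$ we have $\omega(x+\ell/2)=-\omega(x)$, so
the potential has period $\ell/2$. By \eqref{eq:gauss} and
\eqref{eq:delaunay}, the functions $\cosh\omega$, $\sinh\omega$ and
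$\omega'$ are eigenfunctions with eigenvalues
\[
 -\max\{1,(1-2r)^2\},\qquad-\min\{1,(1-2r)^2\},\qquad0 .
\]
The first is positive and periodic. The other two are antiperiodic with
one zero per period. By the oscillation theory of Hill's equation
\cite[Chapter 2]{MW}, these eigenvalues are the bottom of the spectrum and
the endpoints of the first gap. As $t>0$ and $t\notin I_r$, the number
$-t^2$ lies below the spectrum or inside this gap. There no non-zero
solution is bounded.
\end{proof}

\section{Bubbles and the monodromy}\label{sec:bubbles}

We now define the bubbles of a surface without reference to the way it was
constructed. For a CMC surface on $Z(x_*)$, let $M(z,\lambda)$ be the
$d_\lambda$-parallel transport from $z$ to $z+2\pi im$.

\begin{definition}
A CMC surface $f\colon Z(x_*)\to\R^3$ is \emph{isospectral} (to $f_0$) if
$Q=-w/2$ and $\tr M=2(-1)^m\cos(\pi mt)$ for all $\lambda\in\C_*$. Its
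set of \emph{bubbles} is
\[
 \cB(f)=\{t\in\cR\mid M(\mu_t)\ne\pm1\}.
\]
\end{definition}

For an isospectral surface we put
\[
 \xi=\frac{(-1)^m\,t}{2\sin(\pi mt)}\,M^\circ .
\]
The scalar factor is even in $t$, so $\xi$ is meromorphic in
$\lambda\in\C_*$. It is $d_\lambda$-parallel, $\det\xi=t^2/4$, and
$\xi(1/\bar\lambda)^*=-\xi(\lambda)$. For $f_0$ it equals $FYF^{-1}$. On
the unit circle $\xi$ lies in $\su$ and has bounded determinant, so it has
no pole there. Hence all poles lie in $P$, and near $\mu\in P$
\begin{equation}\label{eq:residue}
 \xi=\frac{\mu R_\mu}{\lambda-\mu}+O(1),\qquad
 R_\mu=\pm\frac{t^2}{\pi mw(\mu-\mu^{-1})}M(\mu)^\circ .
\end{equation}
The field $R_\mu$ is nilpotent and $d_\mu$-parallel, and
$R_{1/\mu}=R_\mu^*$. It is non-zero exactly if $t\in\cB(f)$.

To control large $\lambda$, let $\tau^2=w\lambda$ with $|\tau|\ge1$ and
substitute $\psi=\diag\bigl(1,w/(\tau q)\bigr)\chi$ in \eqref{eq:lax}.
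This gives
\begin{equation}\label{eq:large}
 d\chi=\bigl(\tfrac\tau2\,\sigma\,dz+O(1)\bigr)\chi,\qquad
 \sigma=\begin{pmatrix}0&-i\\i&0\end{pmatrix},
\end{equation}
where the error depends only on bounds for $u$ and $du$. For a suitable
sign of $t$ we have $t=\tau+O(1/\tau)$.

\begin{prop}\label{prop:nobubble}
An isospectral surface without bubbles is a Delaunay surface with
necksize $r$.
\end{prop}

\begin{proof}
Fix $z$. By \eqref{eq:large} and Gronwall's inequality, the monodromy in
the $\chi$-frame is $O(e^{\pi m|\ImQ\tau|})$. On the large circles of
$\cC$ we have $|\sin(\pi mt)|\ge\delta e^{\pi m|\ImQ\tau|}$, so there
$\xi=O(|\tau|)$ in this frame. Thus the entries $(1,1)$, $(1,2)$ and
$(2,1)$ of $F^{-1}\xi F$ are $O(|\lambda|^{1/2})$, $O(|\lambda|)$ and
$O(1)$, respectively. As $\xi$ is holomorphic on $\C_*$, Cauchy's
estimates and the reality condition give
\[
 F^{-1}\xi F=\begin{pmatrix}ia&b_1\lambda+b_0\\
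   -\bar b_1\lambda^{-1}-\bar b_0&-ia\end{pmatrix},\qquad a\in\R .
\]
From $\det\xi=t^2/4$ we get $b_1\bar b_0=w/4$ and
$a^2+|b_0|^2+|b_1|^2=(1-2w)/4$. The $z$-derivative of $F^{-1}\xi F$ is its
commutator with the first coefficient matrix in \eqref{eq:lax}. The
coefficients of $\lambda$ in the entries $(1,1)$ and $(1,2)$ of this
equation read
\[
 q^2\bar b_0=wb_1,\qquad (b_1)_z=-u_zb_1-aq .
\]
Hence $b_1=\pm q/2$, $b_0=\pm w/(2q)$ and $u_z=\mp a$. In particular $u_z$
is real, and \eqref{eq:delaunay} follows.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $f$ be isospectral, with $u$ and $du$ bounded on $Z(x_1)$,
$x_1\le\infty$. There are $C$ and $T$ such that the following hold for
all $\mu\in P$ with $t\ge T$.
\begin{enumerate}
\item $|R_\mu|\le Ct$ on $Z(x_1)$.
\item Let $v\ne0$ be $d_\mu$-parallel, with $|v|$ single-valued and
bounded as $x\to-\infty$. Then for $z,z'\in Z(x_1)$ with $x\le x'$,
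\[
 \Bigl|\log\frac{|v(z')|^2}{|v(z)|^2}-t(x'-x)\Bigr|\le C(x'-x+\log t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By reality we may take $\mu=\mu_t$, so that $\tau=t+O(1/t)$ is real. The
change from $v$ to $\chi$ distorts norms by a factor of at most $Ct$. By
\eqref{eq:large} we have $\partial_y|\chi|^2=O(|\chi|^2)$. Hence
$|M(\mu)|\le Ct$, and (1) follows from \eqref{eq:residue}.

For (2), put $h=\langle\sigma\chi,\chi\rangle$, so that $|h|\le|\chi|^2$
and
\[
 \partial_xh=(\tau+O(1))|\chi|^2,\qquad
 \partial_x|\chi|^2=\tau h+O(|\chi|^2).
\]
If $\tau$ is large and $h<0$ at some point, then $-h$ grows exponentially
as $x\to-\infty$, contrary to the assumption. So $h\ge0$. The function
$\rho=|\chi|^2+h$ therefore lies between $|\chi|^2$ and $2|\chi|^2$, and
$\partial_x\log\rho=\tau+O(1)$. Integrating this, and using the bound in
the $y$-direction over at most one period, gives the claim.
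\end{proof}

Next we describe the effect of a transform at a resonance point.

\begin{lemma}\label{lem:addremove}
Let $f$ be isospectral, let $t\in\cR$, and let $\hat f$ be the transform
of $f$ by a $d_{\mu_t}$-parallel line bundle $L$ over $Z(x_*)$. Then
$\hat f$ is isospectral, and $\cB(\hat f)$ and $\cB(f)$ agree away from
$t$.
\begin{enumerate}
\item If $t\in\cB(f)$, the only choice of $L$ is the image of $R_{\mu_t}$,
and $t\notin\cB(\hat f)$.
\item If $t\notin\cB(f)$, every line in one fibre extends to such an $L$,
and $t\in\cB(\hat f)$ if and only if $L$ is not an eigenline of
$\xi(\mu_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The possible $L$ are the eigenlines of $M(\mu_t)$. We have
$\hat M=SMS^{-1}$ and $\hat\xi=S\xi S^{-1}$, which gives the first
assertions. In the splitting $L\oplus L^\perp$, conjugation by $S$
multiplies $\xi_{12}$ by $\gamma$ and divides $\xi_{21}$ by $\gamma$. In
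case (1) only $\xi_{12}$ has a pole at $\mu_t$. Since $\det\xi$ is
holomorphic, $\xi_{21}$ vanishes there, and so $\hat\xi$ is holomorphic at
$\mu_t$. In case (2), $\hat\xi$ has a pole if and only if
$\xi_{21}(\mu_t)\ne0$.
\end{proof}

A \emph{multibubbleton} of type $(r,m)$ is a surface obtained from an
$m$-fold covered Delaunay surface of necksize $r$ by finitely many
transforms at distinct resonance points $\mu_t$, each of which adds a
bubble as in (2). We include the Delaunay surface itself. By Bianchi
permutability these are the multibubbletons of \cite{CLO}, with all
resonance points allowed. The set $\cB(f)$ lists the resonance points
which were used.

\begin{prop}\label{prop:finite}
Let $f\colon Z(x_*)\to\R^3$ be isospectral.
\begin{enumerate}
\item If $\cB(f)$ is finite, then $f$ is the restriction of a
multibubbleton.
\item If $x_*=\infty$ and $u$ is bounded, then $\cB(f)$ is finite.
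\end{enumerate}
\end{prop}

\begin{proof}
(1) Remove the bubbles one at a time by Lemma~\ref{lem:addremove}. By
Proposition~\ref{prop:nobubble} the result is part of a Delaunay surface.
Now reverse the steps. Each of them adds a bubble, and each is defined on
$Z(\infty)$ because parallel line bundles extend from $Z(x_*)$.

(2) By \eqref{eq:gauss} and interior estimates, $du$ is bounded. For large
$t$, Lemma~\ref{lem:growth}(1) shows that $R_{\mu_t}=vv^\flat$ is bounded
on $Z(\infty)$. If $v\ne0$, then by Lemma~\ref{lem:growth}(2) it grows
exponentially as $x\to\infty$. Hence $R_{\mu_t}=0$.
\end{proof}

\section{Explicit parametrisation of all Delaunay ends}\label{sec:ends}

We write $g\to0$ if $g$ and all its derivatives tend to zero as
$x\to-\infty$, uniformly in $y$.

\begin{definition}
An annular end of a CMC surface $f$ is a \emph{Delaunay end of type
$(r,m)$} if, after a rigid motion, it has a smooth parametrisation by some
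$Z(x_*)$, not necessarily conformal, in which $f-f_0\to0$. A
\emph{normalised end} is a conformal parametrisation
$f\colon Z(x_*)\to\R^3$ of such an end with $Q=-w/2$.
\end{definition}

\begin{lemma}\label{lem:normal}
Every Delaunay end contains a normalised end. A normalised end $f$ has the
following properties.
\begin{enumerate}
\item It is isospectral. The functions $u$, $f_z$ and all their
derivatives are bounded on $Z(x_1)$ for each $x_1<x_*$.
\item For $\mu\in P$ and $\lambda$ near $\mu$, the $d_\lambda$-parallel
sections which are bounded along $y=0$ as $x\to-\infty$ form a line. It is
spanned by a section $\phi_\mu(\lambda)$ which is holomorphic in $\lambda$
and decays exponentially, uniformly for $\lambda$ near $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=s+i\theta$ be the parameter in which $f-f_0\to0$. The Hopf
differential is asymptotic to $-\frac w2d\zeta^2$. So on a smaller end it
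equals $-\frac w2\eta^2$, where $\eta$ is a holomorphic $1$-form with
$\eta-d\zeta\to0$. The period of $\eta$ is the same on all circles, and is
therefore $2\pi im$. Thus $z=\int\eta$ identifies a smaller end with some
$Z(x_*)$. This is a normalised end, and its coordinate is unique up to a
constant.

Since $dz-d\zeta\to0$, the function $u$ is bounded as $x\to-\infty$. The
bounds on derivatives follow from \eqref{eq:gauss} and the frame
equations. In the parameter $\zeta$, the form $A_\lambda$ is asymptotic to
that of $f_0$. The trace of the monodromy does not depend on the circle,
so it equals that of $f_0$. This proves (1).

By Lemma~\ref{lem:hyperbolic}, the $d_\mu$-parallel transport of $f_0$
along $\theta=0$ has an exponential dichotomy. For $\lambda$ near $\mu$
and $s\ll0$, the transport equation of $f$ is a uniformly small
perturbation of it, holomorphic in $\lambda$. Exponential dichotomies
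persist under such perturbations \cite[Lecture 4]{Co}. The decaying
solution is the fixed point of a contraction, so it is holomorphic in
$\lambda$; all solutions independent of it grow exponentially. Finally,
the curves $\theta=0$ and $y=0$ have distance $o(|x|)$. Passing from one
to the other changes norms only by a factor $e^{o(|x|)}$.
\end{proof}

We call the line in (2) the \emph{decaying line}. Parallel transport over
a bounded distance is bounded, so this line is invariant under the
monodromy. Hence it is an eigenline of $\xi(\lambda)$, with eigenvalue
$\pm it/2$. Let $a_\mu\ne0$ be the value of this eigenvalue at
$\lambda=\mu$; by reality $a_{1/\mu}=\bar a_\mu$. Around the cylinder,
$\phi_\mu(\lambda)$ is multiplied by a scalar which is $\pm1$ at
$\lambda=\mu$.

We now add or remove infinitely many bubbles at once, without changing the
limit of the end. Let $f\colon Z(x_*)\to\R^3$ be a normalised end.

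\begin{definition}
A \emph{datum} for $f$ is a family $(K_\mu)_{\mu\in P}$ of nilpotent
$d_\mu$-parallel endomorphism fields on $Z(x_*)$, possibly zero, such that
$K_{1/\mu}=K_\mu^*$ and such that for each $x_1<x_*$ there are
$C,\delta>0$ with
\begin{equation}\label{eq:datum}
 |K_\mu(z)|\le Ce^{\delta t(x-x_1)}\qquad
 \text{for all }z\in Z(x_1),\ \mu\in P .
\end{equation}
\end{definition}

Given a datum, write $K_\mu=v_\mu v_\mu^\flat$. Then $v_\mu$ is a constant
multiple of $\phi_\mu(\mu)$, and we let $v_\mu(\lambda)$ be the same
multiple of $\phi_\mu(\lambda)$. Put
\[
 E_\mu(\lambda)=1+\frac{\mu}{\lambda-\mu}\,v_\mu(\lambda)v_\mu(\lambda)^\flat .
\]
This is $d_\lambda$-parallel and has determinant $1$. At a fixed point $z$,
call a meromorphic matrix function $G$ on $\C_*$ \emph{adapted} to the
datum if it is holomorphic off $P$, bounded on $\cC$, and $GE_\mu$ is
holomorphic at $\mu$ for all $\mu\in P$. The last condition is unchanged if
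$v_\mu(\lambda)v_\mu(\lambda)^\flat$ is replaced by any holomorphic family
of nilpotent matrices which has image in the decaying line and equals
$K_\mu$ at $\mu$. Indeed, this multiplies $E_\mu$ by an invertible
holomorphic factor.

\begin{lemma}\label{lem:adapted}
If $G$ and $G'$ are adapted, then $G\adj G'$ is constant. Moreover, $G$
satisfies the condition at $1/\mu$ if and only if
$G^\dagger(\lambda)=\adj\bigl(G(1/\bar\lambda)^*\bigr)$ satisfies the
condition at $\mu$. In particular $G^\dagger$ is adapted if $G$ is.
\end{lemma}

\begin{proof}
Near $\mu$ we have $G\adj G'=(GE_\mu)\adj(G'E_\mu)$. So this function is
holomorphic on $\C_*$ and bounded on $\cC$, hence constant. The operation
$\dagger$ is multiplicative, and
\[
 E_{1/\mu}^\dagger(\lambda)=1+\frac{\lambda}{\lambda-\mu}
 \bigl(v_{1/\mu}(1/\bar\lambda)\,v_{1/\mu}(1/\bar\lambda)^\flat\bigr)^* .
\]
The nilpotent matrix on the right has image in the decaying line, by
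reality, and at $\lambda=\mu$ it equals $K_{1/\mu}^*=K_\mu$.
\end{proof}

We look for an adapted function with $G(1)=1$ in the form
\begin{equation}\label{eq:G}
 G(\lambda)=1-\sum_{\mu\in P}k_\mu(\lambda)\,\hat v_\mu v_\mu^\flat,
 \qquad
 k_\mu(\lambda)=\frac{\mu}{\lambda-\mu}-\frac{\mu}{1-\mu},
\end{equation}
with a bounded family of vectors $\hat v_\mu\in\C^2$. The function
$G(\lambda)v_\mu(\lambda)$ is holomorphic at $\mu$, and the residue of
$GE_\mu$ vanishes if its value there is $\hat v_\mu$. This is the linear
system
\begin{equation}\label{eq:system}
 \hat v_\mu+\sum_{\nu\in P}\Gamma_{\mu\nu}\hat v_\nu=v_\mu
 \qquad(\mu\in P),
\end{equation}
where $\Gamma_{\mu\nu}=k_\nu(\mu)\,v_\nu\wedge v_\mu$ for $\nu\ne\mu$ and
$\Gamma_{\mu\mu}=\mu\,v_\mu\wedge\dot v_\mu$. By Cauchy's estimate
$\dot v_\mu$ decays as $x\to-\infty$. Also
$d\Gamma_{\mu\mu}=-\mu\,v_\mu\wedge\dot A_\mu v_\mu$, so that
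\begin{equation}\label{eq:diagonal}
 \Gamma_{\mu\mu}=\frac i2\int_{-\infty}^x
 v_\mu\wedge(\mu f_z+\mu^{-1}f_{\bar z})v_\mu\,dx .
\end{equation}

\begin{prop}\label{prop:RH}
For every datum and every $z\in Z(x_*)$, the system \eqref{eq:system} has
a unique bounded solution. The function $G$ is adapted, $\det G=1$,
$G^\dagger=G$, and
\begin{equation}\label{eq:formula}
 \hat f=f-2i\sum_{\mu\in P}\frac{\mu}{(1-\mu)^2}\,\hat v_\mu v_\mu^\flat
\end{equation}
is a normalised end on $Z(x_*)$ with associated family $G\cdot d_\lambda$.
Furthermore:
\begin{enumerate}
\item $\hat f-f$, and $G(\lambda)-1$ for each $\lambda$ which is not a
pole, decay exponentially with all derivatives as $x\to-\infty$. Also
$\hat v_\mu=v_\mu+o(|v_\mu|)$.
\item The surfaces obtained by replacing $K_\mu$ by $0$ for $t>T$ converge
to $\hat f$ as $T\to\infty$, with all derivatives and uniformly on each
$Z(x_1)$, $x_1<x_*$.
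\item With $W_\mu=GE_\mu$, the residues of $\hat f$ are
$\hat R_\mu=W_\mu(\mu)\,(R_\mu+2a_\mu K_\mu)\,W_\mu(\mu)^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Estimates.} Since $w\mu_t=t^2+O(1)$, we have
$|\lambda/\nu-1|\ge\delta/t(\nu)$, and hence $|k_\nu(\lambda)|\le Ct(\nu)$,
for all $\lambda$ in $(P\setminus\{\nu\})\cup\cC\cup\{0,\infty\}$. Fix
$x_1<x_*$. Applying \eqref{eq:datum} with a slightly larger $x_1$, we get
\[
 \sum_{\mu\in P}t^p\Bigl(|v_\mu|+\int_{-\infty}^x|v_\mu|^2dx\Bigr)
 \le C_p\,e^{\delta x}\quad\text{on }Z(x_1),\quad\text{for every }p .
\]
As $|\mu|^{\pm1}\le Ct^2$, each derivative of $v_\mu$ costs only a factor
$Ct^2$. Together with \eqref{eq:diagonal} this gives
$\sum_{\mu,\nu}|\Gamma_{\mu\nu}|\le Ce^{\delta x}$, and the same for all
derivatives. So $\Gamma$ is a compact operator on $\ell^\infty(P,\C^2)$.
It is smooth in $z$, decays exponentially, and is the norm limit of its
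truncations, with all derivatives and uniformly on $Z(x_1)$. For bounded
$\hat v$ the series \eqref{eq:G} converges and is bounded on $\cC$.

\emph{Solvability.} Suppose that $(1+\Gamma)\hat v=0$ at some point. Then
$G_0=-\sum k_\mu\hat v_\mu v_\mu^\flat$ is adapted and $G_0(1)=0$. By
Lemma~\ref{lem:adapted},
$G_0\adj G_0^\dagger=G_0(\lambda)G_0(1/\bar\lambda)^*$ is constant, hence
zero. So $G_0$ vanishes on the unit circle, and therefore identically. It
follows that $\hat v_\mu=\lim_{\lambda\to\mu}G_0(\lambda)v_\mu(\lambda)=0$.
By the Fredholm alternative $1+\Gamma$ is invertible at every point. The
inverse is smooth in $z$ and tends to $1$, so it is bounded on $Z(x_1)$.

Around the cylinder each $v_\mu$ changes by a sign $\epsilon_\mu$. Then
$\Gamma_{\mu\nu}$ changes by $\epsilon_\mu\epsilon_\nu$ and $\hat v_\mu$ by
$\epsilon_\mu$, so $G$ is single-valued. Lemma~\ref{lem:adapted} and
$G(1)=1$ give $G\adj G=G\adj G^\dagger=1$. Thus $\det G=1$ and
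$G^\dagger=G$, that is, $G(\lambda)G(1/\bar\lambda)^*=1$. The decay in (1)
and the convergence in (2) follow from the estimates. For the last claim in
(1), note that $\Gamma_{\mu\mu}$ tends to zero and that
$|\Gamma_{\mu\nu}|\le Ct(\nu)|v_\nu||v_\mu|$ for $\nu\ne\mu$.

\emph{The surface.} Suppose first that only finitely many $K_\mu$ are
non-zero, so that $G$ is rational. Near $\mu$ we have
$G\cdot d_\lambda=W_\mu\cdot d_\lambda$, because $E_\mu$ is parallel, and
$W_\mu$ is holomorphic with determinant $1$. So Lemma~\ref{lem:dress}
applies, and $f-2i\dot G(1)$ is \eqref{eq:formula}. In general we pass to
the limit of the truncations. The limit is an immersion because
$\hat f_z=G(\infty)f_zG(\infty)^{-1}$, where $G(\infty)$ is defined by the
series \eqref{eq:G} and has determinant $1$. It is a normalised end since
$\hat Q=Q$ and $\hat f-f\to0$.

\emph{The residues.} For $\lambda$ near $\mu$ put
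$K=v_\mu(\lambda)v_\mu(\lambda)^\flat$, and let $a$ be the eigenvalue of
$\xi$ on the decaying line. Since $\xi$ is trace-free, $\xi K=aK$ and
$K\xi=-aK$. Hence
\[
 \hat\xi=G\xi G^{-1}=W_\mu E_\mu^{-1}\xi E_\mu W_\mu^{-1}
 =W_\mu\Bigl(\xi+\frac{2a\mu}{\lambda-\mu}K\Bigr)W_\mu^{-1},
\]
which gives (3).
\end{proof}

We apply this to the Delaunay surface. For $t\in\cR$ fix a section
$\phi_t$ of the decaying line of $f_0$ at $\mu_t$ with $|\phi_t(0)|=1$,
and put $K_t^0=\phi_t\phi_t^\flat$. The section $\phi_t$ is known
explicitly in terms of elliptic functions and integrals
\cite[Theorem 3.1]{CLO}. By Lemma~\ref{lem:growth}(2),
\begin{equation}\label{eq:K0}
 \bigl|\log|K_t^0(z)|-tx\bigr|\le C(|x|+\log t)
 \qquad\text{for large }t .
\end{equation}
Let $c=(c_t)_{t\in\cR}$ be a complex sequence such that
$\sum c_te^{tz}$, a power series in $e^{z/m}$, converges for $x<x_*$. For
$x_1<x_1'<x_*$ we have $|c_t|\le Ce^{-tx_1'}$. So on $Z(x_1)$, for large
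$t$,
\begin{equation}\label{eq:absorb}
 |c_tK_t^0|\le Ct^Ce^{-t(x_1'-x_1)}e^{(t-C)(x-x_1)}\le Ce^{t(x-x_1)/2}.
\end{equation}
Each of the finitely many remaining terms decays exponentially. Thus
$K_{\mu_t}=c_tK_t^0$ and $K_{1/\mu_t}=K_{\mu_t}^*$ define a datum for
$f_0$ on $Z(x_*)$. We denote the resulting function \eqref{eq:G} by $G_c$
and the surface \eqref{eq:formula} by $f_c$. Our main result is that there
are no other Delaunay ends.

\begin{theorem}\label{thm:ends}
Let $-\infty<x_*\le\infty$, and let $\cE(x_*)$ be the set of CMC surfaces
$f\colon Z(x_*)\to\R^3$ with $Q=-w/2$ and $f-f_0\to0$.
\begin{enumerate}
\item The map $c\mapsto f_c$ is a bijection from the set of sequences for
which $\sum_{t\in\cR}c_te^{tz}$ converges for $x<x_*$ onto $\cE(x_*)$.
\item Every Delaunay end of type $(r,m)$ contains a normalised end, and
every normalised end equals some $f_c$ after a rigid motion and a
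translation of $z$.
\item $\cB(f_c)=\{t\mid c_t\ne0\}$, and $f_c-f_0$ decays exponentially
with all derivatives. The truncations of $c$ give multibubbletons which
converge to $f_c$, with all derivatives and uniformly on each $Z(x_1)$,
$x_1<x_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
The residues of $f_0$ vanish, and $\hat v_\mu=W_\mu(\mu)v_\mu$. So by
Proposition~\ref{prop:RH} the residue of $f_c$ at $\mu=\mu_t$ is
\[
 2a_\mu\hat v_\mu\hat v_\mu^\flat=2a_\mu c_tK_t^0+o(|c_tK_t^0|)
 \qquad(x\to-\infty).
\]
Hence $f_c$ determines $c$, and $\cB(f_c)$ is the support of $c$. The rest
of (3) follows from Propositions~\ref{prop:RH} and~\ref{prop:finite}(1).

Now let $f$ be a normalised end on $Z(x_*)$. We claim that
$K_\mu=-R_\mu/(2a_\mu)$ is a datum. The reality condition follows from
$R_{1/\mu}=R_\mu^*$ and $a_{1/\mu}=\bar a_\mu$. Each $M(\mu)$ is bounded as
$x\to-\infty$. So $R_\mu=vv^\flat$ with $v$ in the decaying line, and
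$R_\mu$ decays exponentially. For large $t$ and $x_1<x_1'<x_*$,
Lemma~\ref{lem:growth} gives $|R_\mu|\le Ct^Ce^{(t-C)(x-x_1')}$ on
$Z(x_1')$. Now \eqref{eq:datum} follows as in \eqref{eq:absorb}.

Let $G$ and $\hat f$ be given by Proposition~\ref{prop:RH} for this datum.
By part (3) of that proposition $\hat f$ has no bubbles, so it is a
Delaunay surface by Proposition~\ref{prop:nobubble}. After a rigid motion
and a translation of $z$ we have $\hat f=f_0$. If $f\in\cE(x_*)$ then
$\hat f=f_0$ holds from the start, because $\hat f-f_0\to0$ and
$d\hat f-df_0$ is periodic in $x$. It remains to show that $f=f_c$ for
some $c$.

The sections
$\hat v_\mu(\lambda)=G(\lambda)v_\mu(\lambda)=W_\mu(\lambda)v_\mu(\lambda)$
are holomorphic in $\lambda$ and parallel for $f_0$. They lie in the
decaying line of $f_0$: for $\lambda\ne\mu$ because $G(\lambda)$ tends to
$1$, and for $\lambda=\mu$ by continuity. Hence
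\[
 -\hat v_{\mu_t}\hat v_{\mu_t}^\flat=c_tK_t^0
\]
for some constants $c_t$. At a point with real part $x_1<x_*$ the family
$\hat v$ is bounded, so \eqref{eq:K0} gives $|c_t|\le Ct^Ce^{-tx_1}$. As
$x_1$ is arbitrary, $\sum c_te^{tz}$ converges for $x<x_*$.

Since $\det W_\mu=1$, we have
\[
 G^{-1}\Bigl(1-\frac{\mu}{\lambda-\mu}
 \hat v_\mu(\lambda)\hat v_\mu(\lambda)^\flat\Bigr)
 =G^{-1}W_\mu E_\mu^{-1}W_\mu^{-1}=W_\mu^{-1}.
\]
So $G^{-1}$ satisfies the condition at $\mu_t$ for the datum of $c$. It is
invariant under $\dagger$, so it also satisfies the condition at $1/\mu_t$.
Moreover $G^{-1}=\adj G$ is bounded on $\cC$. Thus $G^{-1}$ and $G_c$ are
adapted to the same datum, and Lemma~\ref{lem:adapted} gives $G_cG=1$.
Therefore $f$ and $f_c$ have the same associated family, that is,
$df=df_c$. Since $f-f_c\to0$, we conclude that $f=f_c$.
\end{proof}

In particular, the largest half-cylinder to which $f_c$ extends as a CMC
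immersion is given by the Cauchy--Hadamard formula
\[
 x_*=-\limsup_{t\to\infty}\tfrac1t\log|c_t| .
\]

\section{CMC cylinders with Delaunay ends}\label{sec:cylinders}

We now decide which Delaunay ends belong to a cylinder with a second
Delaunay end. The implication from (3) to (1) below goes back to
\cite{Ko2} and \cite[Theorem 5.6]{KRS}; we include a proof which covers
all resonance points.

\begin{theorem}\label{thm:cylinders}
For a CMC immersion $f$ of an open annulus the following are equivalent,
up to rigid motions and reparametrisation.
\begin{enumerate}
\item Both ends of $f$ are Delaunay ends.
\item $f=f_c\colon Z(\infty)\to\R^3$ for some type $(r,m)$ and a finitely
supported sequence $c$.
\item $f$ is a multibubbleton.
\end{enumerate}
In this case the two ends have the same type and the same axis, and both
converge exponentially. Moreover, a surface $f_c\in\cE(\infty)$ has bounded
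curvature if and only if $c$ is finitely supported.
\end{theorem}

\begin{proof}
Assume (1), and let $(r,m)$ be the type of the first end. By
Lemma~\ref{lem:normal} each end is conformally a punctured disc, and the
Hopf differential has a double pole at the puncture. So the annulus is
$\C_*$, and the Hopf differential is a constant multiple of
$d\zeta^2/\zeta^2$, $\zeta\in\C_*$. Thus the coordinate $z$ of the first
normalised end extends to an isomorphism with $Z(\infty)$, with $Q=-w/2$
everywhere. The coordinate of the second normalised end is an affine
function of $z$. Hence $u$ is bounded on $Z(\infty)$. By
Theorem~\ref{thm:ends} we have $f=f_c$, and by
Proposition~\ref{prop:finite}(2) the sequence $c$ is finitely supported.
This proves (2), and (2) implies (3) by Proposition~\ref{prop:finite}(1).

We show by induction on the number of bubbles that both ends of a
multibubbleton of type $(r,m)$ are Delaunay ends of type $(r,m)$, about the
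axis of the initial Delaunay surface. Let $f$ have this property, and let
$\hat f$ be a transform by $L$ which adds a bubble $t\notin\cB(f)$. By the
symmetry $z\mapsto-z$ it suffices to treat the end $x\to-\infty$. By
Theorem~\ref{thm:ends} we may assume $f=f_c$, where $c_t=0$. Then $G_c$ is
holomorphic at $\mu_t$ and $G_c(\mu_t)-1\to0$. Write $L=G_c(\mu_t)L^0$. The
bundle $L^0$ is parallel for $f_0$ and is not an eigenline of the field
$\xi(\mu_t)$ of $f_0$. By Lemma~\ref{lem:hyperbolic} it converges, with all
derivatives, to the eigenline $L'$ whose sections grow as $x\to-\infty$.
If $\hat f_0$ is the transform of $f_0$ by $L'$, then
$\hat f-\hat f_0\to0$ by \eqref{eq:transform}. By
Lemma~\ref{lem:addremove} and Proposition~\ref{prop:nobubble}, $\hat f_0$
is a Delaunay surface with necksize $r$. It has the same axis as $f_0$,
since $L'$ is equivariant under the rotations of $f_0$. This completes the
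induction. The convergence is exponential by Theorem~\ref{thm:ends}.

In particular multibubbletons have bounded curvature. Conversely, if
$f_c\in\cE(\infty)$ has bounded curvature, then $u$ is bounded below. On
any unit disc in the universal cover, solve $\Delta h=w^2e^{-2u}$ with
$h=0$ on the boundary. Then $h$ is uniformly bounded, and by
\eqref{eq:gauss} the function $U=2(u-h)$ satisfies $-\Delta U=Ve^U$ with
$V=2e^{2h}$. By a theorem of Brezis and Merle \cite{BM}, a solution of this
equation with $0<a\le V\le b$ and $U\ge-C$ is bounded above at the centre
of the disc in terms of $a$, $b$ and $C$. So $u$ is bounded, and
Proposition~\ref{prop:finite}(2) applies.
\end{proof}

Entire series which are not polynomials thus give CMC cylinders with one
Delaunay end, infinitely many bubbles and unbounded curvature; compare the
multibubbletons of infinite type in \cite{SW}. We do not decide which of
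them are complete. Infinitely many bubbles also occur on embedded surfaces.

\begin{cor}
Let $\Sigma\subset\R^3$ be a connected, properly embedded CMC surface of
finite topology which is not a Delaunay surface. Then each end of $\Sigma$
is of the form $f_c$ with $m=1$ and $r>0$, and infinitely many $c_t$ are
non-zero.
\end{cor}

\begin{proof}
By \cite{KKS} each end is a Delaunay end with $m=1$ and $r>0$, so
Theorem~\ref{thm:ends} applies. Suppose that $c$ is finitely supported. By
analytic continuation $f_c$ maps all of $Z(\infty)$ to $\Sigma$. It is a
local isometry from a complete surface, hence a conformal covering. As
$\Sigma$ is not compact, it is an annulus, and by \cite{KKS} it is a
Delaunay surface.
\end{proof}

\section{Same-lobed CMC multibubbletons}\label{sec:same}

By Theorem~\ref{thm:cylinders}, any CMC cylinder with two Delaunay ends,
however it was obtained, arises from a Delaunay surface by exactly one
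transform for each element of $\cB(f)$. We can therefore count its bubbles.
If $t=n/d$ in lowest terms, the bubble $t$ closes on the $d$-fold cover and
has $n$-fold symmetry. We say that it has \emph{$n$ lobes}. For $d<n$ this
is the terminology of \cite{CLO}. We use it for $d>n$ as well, since by
Theorem~\ref{thm:cylinders} these bubbles, too, decay exponentially towards
both ends. Put
\[
 \varphi_{r,m}(n)=\#\{d\ge1\mid d\text{ divides }m,\ \gcd(d,n)=1,\
 n/d\notin I_r\}.
\]

\begin{theorem}\label{thm:same}
Let $n\ge1$. A CMC cylinder with two Delaunay ends of type $(r,m)$ has at
most $\varphi_{r,m}(n)$ bubbles with $n$ lobes. For each
$1\le l\le\varphi_{r,m}(n)$ there are such cylinders with exactly $l$
bubbles, all with $n$ lobes. The bubbles can be placed arbitrarily far
apart: there is a sequence $f^k$ of these cylinders such that, for
$s=1,\dots,l$, the surfaces $f^k(z+sk\ell)$ converge to a single $n$-lobed
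bubbleton as $k\to\infty$, smoothly on compact sets and up to translations
of $\R^3$. In particular:
\begin{enumerate}
\item If $m=1$, no two bubbles have the same number of lobes.
\item The number of $n$-lobed bubbles with $d<n$ never exceeds the number
$\varphi(n)$ of \cite[Theorem 5.1]{CLO}. For $r=\frac12$ there are no
other bubbles, so $\varphi(n)$ is the exact maximum over all covers.
\item If $r\ne\frac12$, then for all $n,l\ge1$ some finite cover carries a
multibubbleton with $l$ bubbles of $n$ lobes each.
\end{enumerate}
\end{theorem}

\begin{proof}
The number $\varphi_{r,m}(n)$ counts the elements of $\cR$ with numerator
$n$, so the upper bound follows from Theorem~\ref{thm:cylinders}.

Let $t_1,\dots,t_l\in\cR$ be distinct with numerator $n$, and let $L_s$ be
a $d_{\mu_{t_s}}$-parallel line bundle of $f_0$. Transform $f_0$ by $L_1$,
with simple factor $S_1$. Transform the result by $S_1(\mu_{t_2})L_2$, and
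continue in this way. The final surface depends continuously on
$(L_1,\dots,L_l)\in(\C\mathrm P^1)^l$, in the topology of smooth
convergence on compact sets. By Lemma~\ref{lem:addremove} its bubbles are
those $t_s$ for which $L_s$ is not an eigenline of the field
$\xi(\mu_{t_s})$ of $f_0$.

Choose the $L_s$ so that none is an eigenline, and let $f^k$ be the surface
given by the bundles $L_s(z-sk\ell)$. Its bubbles are $t_1,\dots,t_l$. Up
to a translation, $f^k(z+sk\ell)$ is given by the bundles
$L_h(z+(s-h)k\ell)$, $h=1,\dots,l$. By Lemma~\ref{lem:hyperbolic} those
with $h\ne s$ converge to eigenlines as $k\to\infty$. So the limit exists
and has the single bubble $t_s$. It is a bubbleton by
Proposition~\ref{prop:finite}(1).

For (1), note that $\varphi_{r,1}(n)\le1$. For (2), recall that
$\varphi(n)$ is the number of $d<n$ coprime to $n$ with $n/d\notin I_r$,
and that $I_{1/2}=[0,1]$. For (3), the interval $I_r$ does not contain $0$,
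so $n/d\notin I_r$ for all large $d$. Choose $l$ such numbers $d$ coprime
to $n$, and let $m$ be their least common multiple.
\end{proof}

\end{document}
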